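\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\myr}{\hat{r}}

\begin{document}

\title[Concentration of the domination number]{A Short Proof of the Two-Point
Concentration of the Domination Number of the Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glebov, Liebenau and Szab\'o proved that for $\frac{\ln^2 n}{\sqrt n}\ll p<1$ the
domination number of $\Gnp$ is asymptotically almost surely one of two consecutive
integers, and they located these integers. We give a short, self-contained proof of
their theorem. The main point is that the variance of the number of dominating sets
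of size $r$ can be bounded without knowing how $r$ is related to $p$. Once the
expectation is large, the problem reduces to a binomial inequality in which $p$ does
not appear, and this inequality follows from the convexity of the exponential
function.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Gnp$ for the random graph on $[n]$ that contains each possible edge with
probability $p=p(n)$, independently of all others. An event occurs
\emph{asymptotically almost surely (a.a.s.)} if its probability is $1-o(1)$ as
$n\to\infty$.

Several classical parameters of $\Gnp$ are a.a.s.\ confined to two consecutive
values. For constant $p$ this holds for the independence number, by work of
Matula~\cite{Ma} and of Bollob\'as and Erd\H os~\cite{BE}. For sufficiently sparse
random graphs it holds for the chromatic number, by work of \L uczak~\cite{Lu} and
of Alon and Krivelevich~\cite{AK}.

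This note concerns the domination number. A set $A$ of vertices of a graph $G$ is
\emph{dominating} if each vertex outside $A$ has a neighbour in $A$, and the
\emph{domination number} $D(G)$ is the minimum size of such a set. Two-point
concentration of $D(\Gnp)$ was proved by Weber~\cite{We} for $p=1/2$, and by Wieland
and Godbole~\cite{WG} for $p$ constant or tending to $0$ very slowly. Glebov,
Liebenau and Szab\'o~\cite{GLS} obtained the following theorem, in which, as
everywhere below, $q=\frac{1}{1-p}$ and $d=np$.

\begin{thm}[\cite{GLS}]\label{MAIN}
Suppose that $\frac{\ln^2 n}{\sqrt n}\ll p<1$ and $G\sim\Gnp$. There is a real number
\[
\myr=\myr(n,p)=\log_q\left(\frac{n\ln q}{\ln^2 d}\,(1+o(1))\right)
\]
for which a.a.s.\ $D(G)\in\{\lfloor\myr\rfloor+1,\lfloor\myr\rfloor+2\}$.
\end{thm}

The proof in~\cite{GLS} applies the first and second moment methods to the number
$X_r$ of dominating sets of size $r$. It has separate cases for $p\to0$ and for two
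ranges of $p\to1$, and it quotes~\cite{WG} for constant $p$. When $p\to0$, it first
determines the critical size $r$ and the rate at which $\expec(X_r)$ grows there.
These asymptotics are then substituted into the variance, and the overlapping pairs
of sets are estimated in three ranges. Mitsche, P\'erez-Gim\'enez and
Pra\l at~\cite{MPP} refined these calculations for $p$ bounded away from~$1$.
Bohman, Warnke and Zhu~\cite{BWZ} extended two-point concentration to
$p\ge n^{-2/3}\ln^3n$. They take their first moment estimates from~\cite{GLS}, and
they rely on~\cite{GLS,WG} for $p\ge \ln^{-2}n$.

Our aim is to give a simpler proof of Theorem~\ref{MAIN}. It rests on the following
statement, which places no restriction on $p$.

\begin{prop}\label{criterion}
Let $p=p(n)\in(0,1)$, and let $r=r(n)$ be a positive integer with
$r=o(\sqrt n/\ln n)$. If $\expec(X_r)\to\infty$, then $X_r>0$ a.a.s.
\end{prop}

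The idea is to use the inequality $\expec(X_r)\ge1$ in place of an asymptotic formula
for $r$. This inequality bounds the correlation between two dominating sets in terms
of $n$, $r$ and their overlap only. Hence $p$ drops out of the variance, and one
short calculation covers all densities. Moreover, as the proposition allows the
expectation to diverge arbitrarily slowly, the trivial bound
$\expec(X_{r+1})\ge\frac{n-r}{r+1}\,\expec(X_r)$ is all we need to know about its
growth. The formula for $\myr$ plays no part in the concentration and is verified
separately.

Several ingredients come from earlier work. The overall strategy is that
of~\cite{We,WG,GLS}, and so is the step of ignoring the vertices of $A\cup B$ when
bounding the probability that $A$ and $B$ both dominate. Convexity in the overlap is
used for some of the ranges in~\cite{GLS}, and the trivial growth bound is noted
in~\cite{MPP}. For the related isolation number, and $p$ bounded away from $1$,
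Ploscaru~\cite{Pl} proves an expectation criterion for sizes close to the critical
one. He uses the same cut-off $1/\ln n$ as we do in~\eqref{kdef}, and pair estimates
similar to~\eqref{pairtau}. None of the results of these papers is used in our proof.

\subsection*{Notation and structure of the paper}
We write $f\sim g$ if $f=(1+o(1))g$, and $f\ll g$ if $f=o(g)$. We always assume that
$n$ is sufficiently large. In Section~\ref{sec:exp} we define and locate the two
values. In Section~\ref{sec:var}, we prove Proposition~\ref{criterion} and deduce
Theorem~\ref{MAIN}. Section~\ref{sec:concl} contains some remarks.

\section{Expectation}\label{sec:exp}

In this section $p$ is as in Theorem~\ref{MAIN}, so that
$\frac12\ln n\le\ln d\le\ln n$. A vertex outside a given $r$-set has no neighbour in
that set with probability $q^{-r}$, independently of the other outside vertices.
Therefore
\[
\expec(X_r)=\binom nr\left(1-q^{-r}\right)^{n-r}.
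\]
The two values will be $k$ and $k+1$, where
\begin{equation}\label{kdef}
k=\min\left\{r\ :\ \expec(X_r)\ge\frac1{\ln n}\right\}.
\end{equation}
Since $X_0=0$, we have $k\ge1$.

\begin{lem}\label{jump}
We have $k\le\lceil\log_q n\rceil=o(\sqrt n/\ln n)$. Furthermore,
$\expec(X_{k-1})\to0$ and $\expec(X_{k+1})\to\infty$.
\end{lem}

\begin{proof}
Let $r=\lceil\log_qn\rceil$. As $\ln q\ge p$, we have
$r\le1+\frac{\ln n}{p}=o(\sqrt n/\ln n)$. Also
$\expec(X_r)\ge(1-1/n)^{n-1}\ge1/e$, so $k\le r$. By definition,
$\expec(X_{k-1})<1/\ln n$. Finally, supersets of dominating sets are dominating, and
so
\[
\expec(X_{k+1})\ge\frac{\binom n{k+1}}{\binom nk}\,\expec(X_k)
\ge\frac{n-k}{(k+1)\ln n}\to\infty.\qedhere
\]
\end{proof}

Next we check that $k$ lies where Theorem~\ref{MAIN} says it does.

\begin{lem}\label{location}
There is a real number $\myr$ with $\lfloor\myr\rfloor=k-1$ and
$q^{\myr}\sim\frac{n\ln q}{\ln^2d}$.
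\end{lem}

\begin{proof}
Define $\rho$ by $q^\rho=\frac{n\ln q}{\ln^2d}$. Then $\rho>0$, because
$n\ln q\ge d$. If $q\ge n$, then $k=1$ by Lemma~\ref{jump}, and $\rho<1$ because
$\frac q{\ln q}\ge\frac n{\ln n}>\frac{n}{\ln^2d}$. So $\myr=\rho$ works.

Now let $q<n$, and put $b=nq^{-\rho}=\ln^2d/\ln q$. Note that
$\frac14\ln n\le b=o(n)$. From $p\le\ln q\le p(1+\ln q)\le p(1+\ln n)$ we get
$\ln(n\ln q)\sim\ln d$. It follows that $\rho\ln q\sim\ln d$ and
$\ln(n/\rho)=\ln(n\ln q)-\ln(\rho\ln q)\sim\ln d$. Hence
\[
\rho\ln(n/\rho)\sim\rho\ln(en/\rho)\sim b.
\]
We use this together with $(n/r)^r\le\binom nr\le(en/r)^r$, noting that both of these
bounds are increasing in the real variable $r\in(0,n/e]$.

If $k-1\le\rho<k$, we take $\myr=\rho$. If $\rho\ge k$, then
\[
-\ln\ln n\le\ln\expec(X_k)\le\rho\ln(en/\rho)-(n-k)q^{-k}
=(1+o(1))\,b-(1+o(1))\,b\,q^{\rho-k}.
\]
Dividing by $b$ gives $1\le q^{\rho-k}\le1+o(1)$. Since $q^{1/n}\to1$, we can take
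$\myr=k-1/n$. If $\rho<k-1$, put $j=k-1$. Then $q^{-j}\le b/n=o(1)$, and therefore
\[
0>\ln\expec(X_j)\ge\rho\ln(n/\rho)-(1+o(1))\,nq^{-j}
=(1+o(1))\,b-(1+o(1))\,b\,q^{\rho-j}.
\]
This gives $1-o(1)\le q^{\rho-j}\le1$, and we can take $\myr=j$.
\end{proof}

\section{The variance}\label{sec:var}

Let $p$ and $r$ be as in Proposition~\ref{criterion}. For an $r$-set $A\subseteq[n]$,
let $D_A$ be the event that $A$ is dominating. We put
\[
N=\binom nr,\qquad \tau=\prob(D_A),\qquad y(t)=n^{-t/(2r)}\quad(0\le t\le r).
\]
Thus $\expec(X_r)=N\tau$, and we may assume that $N\tau\ge1$. The first lemma
eliminates $p$.

\begin{lem}\label{pair}
Uniformly over all $r$-sets $A$ and $B$, with $t=|B\setminus A|$,
\[
\prob(D_B\mid D_A)\le(1+o(1))\,\tau\,N^{y(t)}.
\]
\end{lem}

\begin{proof}
Let $x=(1-p)^r$, so that $\tau=(1-x)^{n-r}$. From $1\le N\tau\le n^re^{-(n-r)x}$ we
obtain
\[
x\le\frac{r\ln n}{n-r}=o(n^{-1/2}).
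\]
In particular $rx\to0$ and $nx^2\to0$, whence $\tau=e^{-nx+o(1)}$.

The event $D_A$ imposes, for each $v\notin A$, one condition on the pairs between $v$
and $A$. These sets of pairs are disjoint. So, given $D_A$, the vertices
$v\notin A\cup B$ still have independent neighbourhoods in $A\cup B$. As
$|A\setminus B|=t$, the conditional probability that such a vertex has no neighbour
in $B$ is
\[
\frac{x\left(1-(1-p)^t\right)}{1-x}\ge x\left(1-x^{t/r}\right)\ge x\,(1-y(t)),
\]
where we used $x\le n^{-1/2}$. There are at least $n-2r$ such vertices, so
\begin{equation}\label{pairtau}
\prob(D_B\mid D_A)\le\exp\big[-(n-2r)\,x\,(1-y(t))\big]=(1+o(1))\,\tau^{1-y(t)}.
\end{equation}
The lemma follows, since $1/\tau\le N$.
\end{proof}

Let $h(t)=\binom rt\binom{n-r}t/N$ be the proportion of $r$-sets $B$ with
$|B\setminus A|=t$, for a fixed $r$-set $A$. What remains is an inequality about $n$
and $r$ alone.

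\begin{lem}\label{sum}
We have $\sum_{t=1}^rh(t)\,N^{y(t)}\le1+o(1)$.
\end{lem}

\begin{proof}
The function $y$ is convex, with $y(0)=1$, $y(r/5)=n^{-1/10}$ and $y(r)=n^{-1/2}$.
We bound it by its chords over $[0,r/5]$ and $[r/5,r]$. Note also that
$n^{r/2}\le(n/r)^r\le N\le n^r$.

For $1\le t\le r/5$, the first chord gives
$y(t)\le1-\frac{5t}r\left(1-n^{-1/10}\right)\le1-\frac{4t}r$. Hence
\[
h(t)\,N^{y(t)}\le(rn)^t\,N^{-4t/r}\le(r/n)^t,
\]
and these terms add up to $o(1)$.

For $r/5<t\le r$, put $s=r-t$. The second chord gives
$y(t)\le n^{-1/2}+\frac{5s}{4r}\,n^{-1/10}$, so
\[
N^{y(t)}\le\exp\left[\frac{r\ln n}{\sqrt n}+s\cdot\frac{5\ln n}{4n^{1/10}}\right]
\le(1+o(1))\,2^s.
\]
A uniformly random $r$-set contains $s$ given vertices with probability at most
$(r/n)^s$, so $h(t)\le\binom rs(r/n)^s\le(r^2/n)^s$. These terms therefore add up to
at most $(1+o(1))\sum_{s\ge0}(2r^2/n)^s=1+o(1)$.
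\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Fix an $r$-set $A$. By symmetry,
$\expec(X_r^2)=\expec(X_r)\sum_B\prob(D_B\mid D_A)$, where $B$ runs over all
$r$-sets. The term $B=A$ equals $1$. Applying Lemma~\ref{pair} to the other terms,
and then Lemma~\ref{sum}, we get
\[
\frac{\expec(X_r^2)}{\expec(X_r)^2}
\le\frac1{\expec(X_r)}+(1+o(1))\sum_{t=1}^rh(t)\,N^{y(t)}\le1+o(1).
\]
By Chebyshev's inequality,
$\prob(X_r=0)\le\expec(X_r^2)/\expec(X_r)^2-1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $k$ be as in~\eqref{kdef}. By Lemma~\ref{jump},
\[
\prob(D(G)\le k-1)=\prob(X_{k-1}>0)\le\expec(X_{k-1})\to0.
\]
The same lemma shows that Proposition~\ref{criterion} applies with $r=k+1$, so
$D(G)\le k+1$ a.a.s. Hence a.a.s.\ $D(G)\in\{k,k+1\}$. By Lemma~\ref{location},
$k=\lfloor\myr\rfloor+1$ for some $\myr$ of the required form.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

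In most situations the proof also identifies which of the two values occurs. If
$\expec(X_k)\to0$, then $D(G)=k+1$ a.a.s., by Markov's inequality. If
$\expec(X_k)\to\infty$, then $D(G)=k$ a.a.s., by Proposition~\ref{criterion}. A
one-point concentration result of the latter kind was proved in~\cite{MPP}, for $p$
bounded away from $1$ and an expectation growing faster than every power of $n$.

Our argument does not reach the larger range $p\ge n^{-2/3}\ln^3n$ of~\cite{BWZ}.
For $p\ll n^{-1/2}$, two random sets of the critical size typically intersect, and
the requirement that they dominate each other can no longer be ignored. It would be
interesting to have an equally short proof in that range.

\end{document}
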